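# Optimal quantum–classical bounds for the work distribution of driven and squeezed oscillators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how far the two-point-measurement work distribution of a harmonic system can lie from a classical one. Let $\Omega$ bound the initial and final normal frequencies, and let $\sigma$ be the standard deviation of the work. For any number of modes and any quadratic protocol, the centered quantum and classical distribution functions differ by at most $C[\hbar\Omega/\min(k_BT,\sigma)]^{1/3}$, where $C$ is an absolute constant. The exponent is optimal. We also construct an explicit classical law that approximates the quantum one at every temperature, including zero, with optimal error exponents. When $\sigma/\hbar\Omega\to\infty$, exactly one quantum signature can survive: a cubic (Airy) phase in the characteristic function, whose coefficient we compute.

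## I. Introduction

Fluctuation relations take the same form in classical and in quantum mechanics [1,2]. Verifying them therefore does not show that a process is quantum. That information has to be sought in the shape of the work distribution.

Harmonic systems are a natural place to look, since linear optics can emulate them. Zanin *et al.* [3] evaluated numerically the work distribution of one oscillator after sudden displacement and squeezing quenches. They observed oscillations and revivals, and proposed optical tests building on Ref. [4]. Exact characteristic functions are known for the parametric and the forced oscillator [5,6] and for general quadratic Hamiltonians [7]. The most complete formula, due to Nicacio and Maia [8], covers any number of modes and arbitrary driving.

Less is known about how close these distributions are to classical ones. Jarzynski, Quan and Rahav [9] studied the correspondence for one degree of freedom by WKB methods, and found Airy tails in the transition probabilities. Semiclassical arguments were later given for many-body and chaotic systems [10,11]. Fei, Quan and Liu [12] showed that corrections to the characteristic function at fixed argument start at order $\hbar^2$. To our knowledge, none of these works bounds the error in the probabilities. Limit theorems for the energy of many-body states [13,14] give normal approximations, whereas the work considered here can be far from normal.

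We prove such bounds for the entire class of quadratic processes, uniformly in the number of modes, the temperature and the protocol. We also prove that their exponents cannot be improved. In particular, the worst-case rate in the correspondence principle for these systems is $\hbar^{1/3}$. Finally, we show that the photon-number oscillations of displaced squeezed states, discovered by Schleich and Wheeler [15], are the prototype of the only quantum effect that survives when the work spreads over many quanta.

Section II sets up the problem. Section III states the results and proves the upper bounds. Section IV treats the surviving quantum signatures and optimality, and Sec. V concludes.

We set $\hbar=k_B=1$. Unless stated otherwise, $C$ and $O(\cdot)$ involve only absolute constants. The operator, trace and Hilbert–Schmidt norms are $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$. The Ky Fan norm $\|\cdot\|_{(k)}$ is the sum of the $k$ largest singular values.

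## II. Work in quantum and classical harmonic systems

### A. Quadratic protocols

Consider $N$ modes with quadratures $r=(x_1,\dots,x_N,p_1,\dots,p_N)$ and $[r_a,r_b]=iJ_{ab}$. The Hamiltonian is a polynomial of degree at most two in $r$, with piecewise continuous coefficients. Its quadratic part is positive definite at times $0$ and $\tau$, and is unrestricted in between. If $U$ is the evolution operator, then in the initial normal coordinates

$$
H_0=\tfrac12 r^TDr,\qquad H_1:=U^\dagger H_\tau U=\tfrac12 r^TBr+f^Tr+h . \tag{1}
$$

Here $D=\mathrm{diag}(\omega_1,\dots,\omega_N,\omega_1,\dots,\omega_N)$ and $B>0$. The eigenvalues of $JB$ are $\pm i\omega_j'$, where the $\omega'_j$ are the final normal frequencies. We put $A=B-D$ and let $\Omega$ be any upper bound on all $\omega_j$ and $\omega_j'$.

The initial state is thermal at temperature $T\ge0$. Its covariance matrix $V=\frac12\coth(D/2T)$ satisfies

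$$
T\le VD\le T+\Omega/2,\qquad \|V^{-1}\|\le\min(2,\Omega/T). \tag{2}
$$

The work $W$ is the difference between the outcomes of energy measurements at times $\tau$ and $0$. We write $G(u)=\langle e^{iuW}\rangle$ and assume that $\sigma^2=\mathrm{Var}\,W>0$.

The displacement will enter through one number,

$$
\Theta=\tfrac12(Jf)^TB(Jf)=\sum_j\omega_j'^{\,3}|\alpha_j|^2 , \tag{3}
$$

where $\alpha_j$ is the mean amplitude of the $j$th final normal mode at time $\tau$. The two expressions agree in the normal coordinates of $H_1$.

Classical trajectories obey the same linear equations as the Heisenberg operators. For $T>0$, the classical work in the same protocol is therefore $W_{\rm cl}=\frac12r^TAr+f^Tr+h$, with $r$ a centered Gaussian vector of covariance $TD^{-1}$.

### B. Classical laws

We call a law *classical* if it is the law of a polynomial of degree at most two in finitely many Gaussian variables. This includes the work of every classical harmonic system prepared in a Gaussian ensemble. We use the Kolmogorov distance

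$$
d(Z,Z')=\sup_w|P(Z\le w)-P(Z'\le w)|,
$$

and write $d_{\rm cl}(Z)$ for its infimum over all $Z'$ with a classical law.

After diagonalization, a classical variable takes the form $Q=\langle Q\rangle+\sum_j[\frac12\mu_j(g_j^2-1)+b_jg_j]$, with independent standard normal $g_j$. The logarithm of its centered characteristic function is

$$
\psi_Q(u)=-\frac12\sum_j\left[\ln(1-iu\mu_j)+iu\mu_j+\frac{u^2b_j^2}{1-iu\mu_j}\right]. \tag{4}
$$

Its variance is $\sigma_Q^2=\sum_j(\mu_j^2/2+b_j^2)$. For $u>0$ define the increasing function

$$
\ell(u)=\sum_j\frac{u^2(\mu_j^2/2+b_j^2)}{1+u^2\mu_j^2}.
$$

Let $m=\max_j|\mu_j|$. Since $\ln(1+y)\ge y/(1+y)$, we have $-\mathrm{Re}\,\psi_Q\ge\ell/2+\frac14[\ln(1+u^2m^2)-1]$. Also $1+u^2\sigma_Q^2\le(1+u^2m^2)(1+\ell)$. Hence

$$
|e^{\psi_Q(u)}|\le C(1+u\sigma_Q)^{-1/2}e^{-\ell(u)/3}. \tag{5}
$$

**Lemma 1.** Let $Q$ be classical with standard deviation $\sigma$, let $0<E\le\sigma$, and put

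$$
\varepsilon(u)=uE+u^3E^2\sigma . \tag{6}
$$

Suppose that $Z-\langle Z\rangle$ has characteristic function $\exp[\psi_Q+O(\varepsilon(1+\ell))]$ for all $u>0$ with $\varepsilon(u)\le1/4$. Then $d(Z-\langle Z\rangle,Q-\langle Q\rangle)\le C(E/\sigma)^{1/3}$.

*Proof.* Let $\varphi_Z$ and $\varphi_Q$ be the centered characteristic functions. The smoothing inequality and Esseen's concentration inequality (Ref. [18], Chaps. V and III) bound the distance, for every $u_*>0$, by

$$
C\int_0^{u_*}\frac{|\varphi_Z-\varphi_Q|}{u}\,du+\frac C{u_*}\int_0^{u_*}|\varphi_Q|\,du .
$$

Take $u_*=a(E^2\sigma)^{-1/3}$, with $a$ a small absolute constant. Then $\varepsilon\le2a$ on $[0,u_*]$, and the error in the exponent is at most $(1+\ell)/6$. Equation (5) gives $|\varphi_Z-\varphi_Q|\le C\varepsilon(u)(u\sigma)^{-1/2}$. Both terms are thus $O((u_*\sigma)^{-1/2})=O((E/\sigma)^{1/3})$. ∎

### C. Characteristic function approach

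We need the known characteristic function [7,8] in a form that resembles Eq. (4). As in Ref. [16], we purify the thermal state with a copy of the system. Then $W$ has the distribution of the observable $\mathcal H=H_1\otimes1-1\otimes H_0$ in a product of two-mode squeezed vacua.

Let $r'$ be the quadratures of the copy, with the sign of the momenta reversed. Define

$$
C_\pm=(V\pm\tfrac12)^{1/2},\quad L=\tfrac1{\sqrt2}(C_+\;\;C_-),\quad L'=\tfrac1{\sqrt2}(C_-\;\;C_+),\quad \Sigma=J\oplus(-J).
$$

Then $r=Lg$ and $r'=L'g$, where $[g_a,g_b]=2i\Sigma_{ab}$ and the Wigner function of $g$ is the standard normal density on $\mathbb R^{4N}$. We have

$$
LL^T=L'L'^T=V,\qquad L\Sigma L^T=-L'\Sigma L'^T=J/2,\qquad L\Sigma L'^T=0 .
$$

It follows that $\mathcal H=\frac12g^TMg+c^Tg+h$, with

$$
M=L^TBL-L'^TDL'=M_0+L^TAL,\qquad M_0=\tfrac12[D\oplus(-D)],\qquad c=L^Tf. \tag{7}
$$

The matrix $Y=\Sigma M$ obeys $LY=\frac12JBL$ and $L'Y=\frac12JDL'$. Its eigenvalues are therefore $\pm i\omega_j'/2$ and $\pm i\omega_j/2$.

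Mehler's formula [17] states that, for $|u\omega|<\pi$, the Weyl symbol of $e^{iu\omega(x^2+p^2)/2}$ is $\sec(u\omega/2)\,e^{i\tan(u\omega/2)(x^2+p^2)}$. Applied to each normal mode, it gives the symbol of $e^{iu\mathcal H}$:

$$
\det(\cosh uY)^{-1/2}\exp\left\{i\left[\tfrac12g^TKg+c_u^Tg+\theta(u)+uh\right]\right\}.
$$

Here $K=\Sigma^{-1}\tanh(uY)$ is real and symmetric, and $c_u=KM^{-1}c$. For $0<u\Omega\le1/4$,

$$
\theta(u)=\sum_j|\alpha_j|^2\left[2\tan\frac{u\omega_j'}2-u\omega_j'\right]=\frac{\Theta u^3}{12}\left[1+O(u^2\Omega^2)\right]. \tag{8}
$$

Averaging over $g$ gives $G(u)=e^{iu\langle W\rangle+\psi(u)}$, where $\langle W\rangle=h+\frac12\mathrm{tr}(AV)$ and

$$
\psi(u)=\psi_M(u)-\tfrac12c_u^T(1-iK)^{-1}c_u+i\theta(u), \tag{9}
$$

$$
\psi_M(u)=-\tfrac12\mathrm{tr}\left[\ln\cosh(uY)+\ln(1-iK)+iuM\right]. \tag{10}
$$

Expanding to second order gives $\sigma^2=v(M)+|c|^2$, where

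$$
v(M)=\tfrac12(\mathrm{tr}M^2+\mathrm{tr}Y^2)=\tfrac14\|M-M^\sharp\|_2^2,\qquad M^\sharp=\Sigma^TM\Sigma. \tag{11}
$$

We will also use the definitions of $Y$, $K$, $\psi_M$ and $v(M)$ for other real symmetric matrices $M$.

## III. Theoretical results

### A. The classical approximation and its error

Simply treating $g$ as a classical vector overestimates the variance by $\frac14\sum_j(\omega_j^2+\omega_j'^2)$. This vacuum contribution grows with $N$, so it has to be removed.

Let $\lambda_j$ be the eigenvalues of $M$, and $c_j$ the components of $c$ in an orthonormal eigenbasis. Call $j$ *large* if $|\lambda_j|>\Omega$, and *small* otherwise. Define

$$
q(\lambda)=\begin{cases}\lambda^2,&|\lambda|\le\Omega/2,\\[2pt] \frac{\Omega^2}4\left[1+\ln\frac{4\lambda^2}{\Omega^2}\right],&|\lambda|>\Omega/2.\end{cases}
$$

Put $\tilde\lambda_j=\mathrm{sgn}(\lambda_j)[\lambda_j^2-q(\lambda_j)]^{1/2}$ for large $j$, and $\tilde\lambda_j=0$ for small $j$. Our approximation is

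$$
Q=\langle W\rangle+s\,g_0+\sum_{j=1}^{4N}\left[\tfrac12\tilde\lambda_j(g_j^2-1)+c_jg_j\right],\qquad s^2=v(M)-\tfrac12\sum_j\tilde\lambda_j^2 . \tag{12}
$$

We must check that $s^2\ge0$. The function $q(e^y)$ is convex and increasing in $y$. By Weyl's majorant theorem [19], the sum of such a $q$ over the singular values of a matrix is at least its sum over the moduli of the eigenvalues. The singular values of $Y$ are the $|\lambda_j|$, and its eigenvalues are imaginary with modulus at most $\Omega/2$. So $\sum_jq(\lambda_j)\ge-\mathrm{tr}Y^2$. Since $\lambda_j^2-\tilde\lambda_j^2\ge q(\lambda_j)$ for every $j$, Eq. (11) gives $s^2\ge0$.

Thus $Q$ has a classical law, with exactly the mean and variance of $W$.

**Theorem 1 (any temperature).** For every $N$, every quadratic protocol and every $T\ge0$,

$$
d(W,Q)\le C\left[\left(\frac\Omega\sigma\right)^{1/3}+\left(\frac\Theta{\sigma^3}\right)^{1/6}\right]. \tag{13}
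$$

If $\|B\|\le\Omega$, the second term may be omitted.

**Theorem 2 (correspondence principle).** For every $N$, every quadratic protocol and every $T>0$,

$$
d\big(W-\langle W\rangle,\;W_{\rm cl}-\langle W_{\rm cl}\rangle\big)\le C\left(\frac{\Omega}{\min(T,\sigma)}\right)^{1/3}. \tag{14}
$$

**Theorem 3 (the surviving signature).** Along any sequence of processes with $\Omega/\sigma\to0$, the ratio $\Theta/\sigma^3$ stays bounded and

$$
G(x/\sigma)=\langle e^{ixQ/\sigma}\rangle\exp\left[\frac{i\Theta x^3}{12\sigma^3}+O_X\!\left(\frac\Omega\sigma\right)\right],\qquad |x|\le X, \tag{15}
$$

for each fixed $X$. Moreover, $d_{\rm cl}(W)\to0$ if and only if $\Theta/\sigma^3\to0$.

**Theorem 4 (optimality).** There are a constant $a>0$ and two sequences of one-mode processes with the following properties.

(i) In the first, $\Theta=0$, $\sigma/T$ tends to a positive constant, $\Omega/\sigma\to0$, and $d_{\rm cl}(W)\ge a(\Omega/\sigma)^{1/3}$.

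(ii) In the second, $\Theta/\sigma^3\to0$, the second term of Eq. (13) dominates the first, and $d_{\rm cl}(W)\ge a(\Theta/\sigma^3)^{1/6}$.

No other choice of classical law can therefore improve the exponents in Eqs. (13) and (14). The centering in Eq. (14) is also needed: for $N$ identical independent modes, the difference of the means generally grows like $N$, while $\sigma$ grows like $\sqrt N$.

Equation (13) bounds, in particular, the error in the probability $P(W<\Delta F)$ of a single-run violation of the second law. The condition $\|B\|\le\Omega$ holds for arbitrary linear driving, where $B=D$. It also holds for the quenches of Ref. [3], with $\Omega=4\omega$. There the two Hessians have eigenvalues $\omega\pm2|\gamma|$ with $|\gamma|\le0.3\omega$, so $B\le4D$.

### B. Growth of the powers of the generator

The eigenvalues of $Y$ are small, but its norm can be as large as $\sigma$. The next lemma shows that a power of $Y$ contains this large scale only once.

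**Lemma 2.** Let $a_k=k\Omega+\|M\|_{(k)}$. For all $n,k\ge1$,

$$
\|Y^n\|_{(k)}\le5n(\Omega/2)^{n-1}a_k .
$$

*Proof.* Put $Y_0=\Sigma M_0$. We telescope $Y^n-Y_0^n$, using $LY=\frac12JBL$ and $Y_0\Sigma L^T=\frac12\Sigma L^TJD$. The result is

$$
Y^n-Y_0^n=2^{1-n}\Sigma L^TZ_nL,\qquad Z_n=B(JB)^{n-1}-D(JD)^{n-1}.
$$

For any $Z$, the matrices $L^TZL$ and $V^{1/2}ZV^{1/2}$ have the same nonzero singular values. In particular, $\|V^{1/2}AV^{1/2}\|_{(k)}\le a_k$ by Eq. (7). Since $\|Y_0\|\le\Omega/2$, it suffices to prove

$$
\|V^{1/2}Z_nV^{1/2}\|_{(k)}\le\tfrac92n\Omega^{n-1}a_k. \tag{16}
$$

We use Horn's inequality [19] in the form $\|SZS^T\|_{(k)}\le\|Z\|\,\|SS^T\|_{(k)}$.

Suppose first that $T\le\Omega$. Write $B(JB)^{n-1}=B^{1/2}(B^{1/2}JB^{1/2})^{n-1}B^{1/2}$. The antisymmetric matrix $B^{1/2}JB^{1/2}$ has norm at most $\Omega$, and $\|VD\|\le3\Omega/2$. The left side of Eq. (16) is therefore at most $\Omega^{n-1}(a_k+3k\Omega)\le4\Omega^{n-1}a_k$.

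Now suppose that $T>\Omega$. Put $S=(D^{-1/2}BD^{-1/2})^{1/2}$, $J_0=JD$ and $J_1=SJ_0S$. Both $J_0$ and $J_1$ are antisymmetric with norm at most $\Omega$, and

$$
D^{-1/2}Z_nD^{-1/2}=SJ_1^{n-1}S-J_0^{n-1}.
$$

Both $|S-1|$ and $(S-1)^2$ are bounded by $|S^2-1|$. Expanding $S=1+(S-1)$ thus gives

$$
\|SZS-Z\|_{(k)}\le3\|Z\|\,\|S^2-1\|_{(k)} .
$$

Apply this to $Z=J_1^{n-1}$ and to $Z=J_0$, and telescope $J_1^{n-1}-J_0^{n-1}$. We obtain

$$
\|D^{-1/2}Z_nD^{-1/2}\|_{(k)}\le3n\Omega^{n-1}\|D^{-1/2}AD^{-1/2}\|_{(k)} .
$$

Equation (16) follows because $T\le VD\le3T/2$. ∎

### C. Squeezing effects

In this subsection and the next we assume $\Omega\le E\le\sigma$, $u>0$ and $\varepsilon(u)\le1/4$. The function $\ell$ refers to the variable $Q$ of Eq. (12).

Let $\tilde M$ have the eigenvectors of $M$ and the eigenvalues $\tilde\lambda_j$. For large $j$ we have $0.4\lambda_j^2\le\tilde\lambda_j^2\le\lambda_j^2$ and $q(\lambda_j)\le\Omega|\lambda_j|$. Hence

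$$
\|M\|\le3\sigma,\qquad\|M-\tilde M\|\le\Omega,\qquad\sum_{\rm large}\min(1,u^2\lambda_j^2)\le C\ell. \tag{17}
$$

For $\Omega\le y\le4\sigma$ we have $u\Omega^2/y+u^3\Omega^2y\le4\varepsilon$, that is,

$$
\frac{u^3\Omega^2}y\le4\varepsilon\,\frac{u^2}{1+u^2y^2}. \tag{18}
$$

Let $k$ be the number of large indices and let $\Lambda=\sum_{\rm large}|\lambda_j|\ge k\Omega$. Equations (17) and (18), with $u^2s^2\le\ell$, give

$$
u^3\Omega^2\Lambda+u^3\Omega s^2\le C\varepsilon\ell. \tag{19}
$$

Define $\chi(y)=-\frac12[\ln(1-iy)+iy]+\frac14y^2$. Its derivative obeys $|\chi'(y)|\le\frac12|y|\min(1,|y|)$. In this notation,

$$
\psi_Q(u)=-\tfrac12u^2v(M)+\sum_{\rm large}\chi(u\tilde\lambda_j)-\tfrac12u^2c^T(1-iu\tilde M)^{-1}c. \tag{20}
$$

We now show in three steps that $\psi_M$ is close to the first two terms.

**1. Separating the large eigenvalues.** Let $M_<$ be obtained from $M$ by setting its large eigenvalues to zero. Let $Y_<$ and $K_<$ be the associated matrices. If $k=0$ this step is empty.

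For $|\zeta|=2\Omega$, the matrix $(\zeta-Y)^{-1}-(\zeta-Y_<)^{-1}$ has rank at most $k$, so its trace norm equals its Ky Fan $k$-norm. Expand both resolvents in powers of $1/\zeta$. Lemma 2, with $a_k\le2\Lambda$ and $\|Y_<\|\le\Omega$, bounds this norm by $C\Lambda/\Omega^2$. Cauchy's formula then gives

$$
\|Y^n-Y_<^n\|_1\le C(2\Omega)^{n-1}\Lambda. \tag{21}
$$

Put $\delta=K-uM$ and $\delta_<=K_<-uM_<$. Summing the Taylor series of $\tanh$ yields

$$
\|\delta-\delta_<\|_1\le Cu^3\Omega^2\Lambda,\qquad\|\delta_<\|\le Cu^3\Omega^3 .
$$

Let $\mathcal R(M)=\psi_M+\frac12u^2v(M)$ and $\mathcal L(K)=\mathrm{tr}\ln(1-iK)$. Equation (10) becomes

$$
\mathcal R(M)=\sum_j\chi(u\lambda_j)-\tfrac12\mathrm{tr}\left[\ln\cosh uY-\tfrac12u^2Y^2\right]-\tfrac12\left[\mathcal L(uM+\delta)-\mathcal L(uM)\right].
$$

When $M$ is replaced by $M_<$, the middle term changes by $O(u^4\Omega^3\Lambda)$, by Eq. (21).

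For the last term, note that $\|(1-iK)^{-1}\|\le1$ for every real symmetric $K$. The first derivative of $\mathcal L$ in a real symmetric direction $Z$ is therefore bounded by $\|Z\|_1$. The second derivative in directions $Z,Z'$ is bounded by $\|Z\|_1\|Z'\|$. So the last bracket changes by at most $\|\delta-\delta_<\|_1+u\Lambda\|\delta_<\|$. Altogether,

$$
\mathcal R(M)=\mathcal R(M_<)+\sum_{\rm large}\chi(u\lambda_j)+O(u^3\Omega^2\Lambda). \tag{22}
$$

**2. Cancellation of the vacuum contribution.** We next bound $\mathcal R(M_<)$ by the quantum variance $v(M_<)$. We drop the subscript during the calculation and put $R=(1-iK)^{-1}$. We have

$$
\frac{dK}{du}=M+KM^\sharp K,\qquad \mathrm{tr}(Y\tanh uY)=-\mathrm{tr}(M^\sharp K),\qquad iKR=R-1 .
$$

Differentiating Eq. (10) and using these identities gives

$$
\frac{d\psi_M}{du}=\frac i2\mathrm{tr}\left[(M-M^\sharp)(R-1)\right]=-\frac14\mathrm{tr}\left[(M-M^\sharp)R(K-K^\sharp)R^\sharp\right].
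$$

The second equality holds because $\sharp$ is a trace-preserving multiplicative involution and $R-R^\sharp=iR(K-K^\sharp)R^\sharp$.

Here $\|M\|\le\Omega$, so $\|R-1\|\le Cu\Omega$. Also $K^\sharp=\Sigma^{-1}\tanh(u\Sigma M^\sharp)$, so telescoping each power gives

$$
\|K-K^\sharp-u(M-M^\sharp)\|_2\le Cu^3\Omega^2\|M-M^\sharp\|_2 .
$$

By Eq. (11), the derivative equals $-u\,v(M)[1+O(u\Omega)]$. Integrating and restoring the subscript, we find $|\mathcal R(M_<)|\le Cu^3\Omega\,v(M_<)$.

Equation (21) with $n=2$ shows that

$$
v(M_<)=v(M)-\tfrac12\sum_{\rm large}\lambda_j^2+O(\Omega\Lambda)\le s^2+C\Omega\Lambda .
$$

With Eqs. (19) and (22), this proves

$$
\psi_M(u)=-\tfrac12u^2v(M)+\sum_{\rm large}\chi(u\lambda_j)+O(\varepsilon\ell). \tag{23}
$$

**3. Shrinking the eigenvalues.** For large $j$ we have $q(\lambda_j)\le C\Omega^{3/2}|\lambda_j|^{1/2}$, and hence

$$
|\chi(u\lambda_j)-\chi(u\tilde\lambda_j)|\le Cu^2\Omega^{3/2}|\lambda_j|^{1/2}\min(1,u|\lambda_j|).
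$$

If $u|\lambda_j|\le1$, this is at most $Cu\Omega\,u^2\lambda_j^2$. Otherwise it is at most $C(u\Omega\cdot u^3\Omega^2|\lambda_j|)^{1/2}\le C\varepsilon$. By Eq. (17),

$$
\sum_{\rm large}\chi(u\lambda_j)=\sum_{\rm large}\chi(u\tilde\lambda_j)+O(\varepsilon\ell). \tag{24}
$$

### D. Displacement effects

We begin with a perturbation estimate. Suppose that a real symmetric matrix $K'$ and a real vector $w$ satisfy $\|K'-u\tilde M\|\le C\varepsilon$ and $|w-uc|\le C\varepsilon(1+\ell)^{1/2}$. Then

$$
w^T(1-iK')^{-1}w=u^2c^T(1-iu\tilde M)^{-1}c+O(\varepsilon(1+\ell)). \tag{25}
$$

To prove it, call the two inverses $R$ and $\tilde R$. We have $|u\tilde Rc|^2\le\ell$, and the resolvent identity gives $|uRc|\le C\ell^{1/2}$. With $z=w-uc$, the difference of the two quadratic forms is

$$
2uz^TRc+z^TRz+iu^2(Rc)^T(K'-u\tilde M)\tilde Rc .
$$

Each term has the stated size.

We will apply Eq. (25) to $K'=K$ and $w=c_u$. Lemma 2 with $k=1$ gives $\|K-uM\|\le Cu^3\Omega^2\sigma$. Together with Eq. (17), this verifies the first hypothesis.

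For the second, Eqs. (2), (7) and (17) give $\|V^{1/2}BV^{1/2}\|\le C(\sigma+T)$. Since $|V^{1/2}f|=|c|\le\sigma$, Eqs. (2) and (3) imply

$$
\Theta\le C(\sigma+T)\,\sigma^2\min(1,\Omega^2/T^2). \tag{26}
$$

Treating $T\le\sigma$ and $T>\sigma$ separately, we deduce

$$
\Theta\le C\sigma^3,\qquad(\sigma+T)\Theta\le C(\sigma\Theta+\Omega^2\sigma^2). \tag{27}
$$

If $\tanh y=\sum_nt_ny^n$, then $c_u=\sum_nt_nu^nL^T(BJ/2)^{n-1}f$. For $m\ge1$,

$$
(BJ)^mf=B^{1/2}(B^{1/2}JB^{1/2})^{m-1}B^{1/2}Jf,\qquad |B^{1/2}Jf|^2=2\Theta .
$$

It follows that

$$
|c_u-uc|\le Cu^3\Omega[(\sigma+T)\Theta]^{1/2}\le C\left[u^3\Omega^2\sigma\,(u^3\Theta+u^3\Omega^2\sigma)\right]^{1/2}. \tag{28}
$$

Suppose now that

$$
u^3\Theta\le C\varepsilon(1+\ell). \tag{29}
$$

Then Eq. (28) verifies the second hypothesis of Eq. (25), and Eq. (8) gives $\theta=O(\varepsilon(1+\ell))$. Combining Eqs. (9), (20) and (23)–(25), we get $\psi=\psi_Q+O(\varepsilon(1+\ell))$. By Lemma 1, *condition (29) implies $d(W,Q)\le C(E/\sigma)^{1/3}$.*

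*Proof of Theorem 1.* Take $E=\max\{\Omega,(\Theta/\sigma)^{1/2}\}$. If $E>\sigma$, the claim is trivial. Otherwise $u^3\Theta\le\varepsilon$, and Eq. (13) follows.

Now assume $\|B\|\le\Omega\le\sigma$ and take $E=\Omega$. The vector $z=L^TV^{-1}f$ satisfies

$$
c^Tz=|f|^2,\qquad |z|^2\le\min(2,\Omega/T)|f|^2,\qquad z^TMz\le f^TBf\le\Omega|f|^2 .
$$

Equation (7) shows that $M\ge-(T+\Omega/2)$, so $|M|\le M+2T+\Omega$. Hence $z^T(\Omega+|M|)z\le7\Omega|f|^2$. By the Cauchy–Schwarz inequality, $|f|^2\le7\Omega\,c^T(\Omega+|M|)^{-1}c$, and therefore

$$
\Theta\le\tfrac12\Omega|f|^2\le\tfrac72\Omega^2\sum_j\frac{c_j^2}{\Omega+|\lambda_j|}.
$$

Equation (18) with $y=\Omega+|\lambda_j|$ now gives Eq. (29). ∎

### E. Comparison with the classical Gibbs ensemble

*Proof of Theorem 2.* Put $E=\Omega\max(1,\sigma/T)$ and $\eta=\Omega^2/T^2$, so that $\eta\sigma^2\le E^2$. We may assume $E\le\sigma/10$.

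The number $E$ also bounds the frequencies. We construct $Q$, and use Secs. III C and III D, with $E$ in place of $\Omega$. Equation (26), with the original $\Omega$, gives $\Theta\le CE^2\sigma$. Thus $d(W,Q)\le C(E/\sigma)^{1/3}$. It remains to verify the hypothesis of Lemma 1 for $Z=W_{\rm cl}$.

Let $M_1=V^{1/2}AV^{1/2}$ and $S=T^{1/2}(VD)^{-1/2}=1+O(\eta)$. In standard normal variables, $W_{\rm cl}$ has matrix $M_{\rm cl}=SM_1S$ and linear coefficient $SV^{1/2}f$.

Since $M_0^\sharp=M_0$, Eq. (11) gives $v(M)=\frac12\mathrm{tr}M_1^2+\frac18\mathrm{tr}(JA)^2$. By Eq. (2), $|\mathrm{tr}(JA)^2|\le\eta\,\mathrm{tr}M_1^2$. Hence $\|M_1\|_2\le C\sigma$ and

$$
\tfrac12\mathrm{tr}M_{\rm cl}^2=v(M)+O(E^2). \tag{30}
$$

Rotate $g$ by the orthogonal matrix $(2V)^{-1/2}\begin{pmatrix}C_+&C_-\\-C_-&C_+\end{pmatrix}$. In the new basis,

$$
c=\begin{pmatrix}V^{1/2}f\\0\end{pmatrix},\qquad M=\begin{pmatrix}M_1+\frac14DV^{-1}&\Gamma\\ \Gamma&-\frac14DV^{-1}\end{pmatrix},
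$$

where $\Gamma=-\frac12DV^{-1}C_+C_-$ has norm at most $\Omega/2$. Thus $M$ differs in norm by $O(\eta\sigma+\Omega^2/T)=O(E^2/\sigma)$ from

$$
M'=\begin{pmatrix}M_{\rm cl}&\Gamma\\\Gamma&0\end{pmatrix}.
$$

Let $\lambda_j$, $\nu_j$ and $\mu_j$ be the eigenvalues of $M$, $M'$ and $M_{\rm cl}\oplus0$, in decreasing order. For $j\le2N$, Cauchy interlacing gives $\nu_j\ge\mu_j\ge0$. For every $y>0$ we have $M'\le(M_{\rm cl}+\Gamma^2/y)\oplus y$. If $\nu_j>0$, letting $y\uparrow\nu_j$ gives $\nu_j-\mu_j\le\Omega^2/(4\nu_j)$. The same argument for $-M'$ covers $j>2N$. Therefore

$$
|\lambda_j-\mu_j|\le\frac{CE^2}{E+|\lambda_j|}\qquad\text{for all }j. \tag{31}
$$

For large $j$, this implies

$$
|\chi(u\lambda_j)-\chi(u\mu_j)|\le Cu^2E^2\min(1,u|\lambda_j|)\le CuE\min(1,u^2\lambda_j^2).
$$

For small $j$ we have $|\mu_j|\le CE$, so $|\chi(u\mu_j)|\le Cu^3E\mu_j^2$. Equations (30) and (31) also give $\sum_{\rm small}\mu_j^2\le2s^2+C(k+1)E^2$. Using Eqs. (17) and (19), we find that the quadratic part of $\psi_{W_{\rm cl}}$ is

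$$
-\tfrac14u^2\mathrm{tr}M_{\rm cl}^2+\sum_j\chi(u\mu_j)=-\tfrac12u^2v(M)+\sum_{\rm large}\chi(u\lambda_j)+O(\varepsilon(1+\ell)).
$$

By Eq. (24), this matches the first two terms of Eq. (20). The last term is matched by Eq. (25), with $K'=u(M_{\rm cl}\oplus0)$ and $w=u(SV^{1/2}f,0)$. Indeed, these differ from $u\tilde M$ and $uc$ by $O(uE)$. Lemma 1 and the triangle inequality complete the proof. ∎

## IV. Quantum signatures

### A. A constraint obeyed by all classical laws

The lower bounds must exclude every classical law at once. The following lemma does this.

**Lemma 3.** Let $Z_n$ have standard deviation $\sigma_n$, and suppose that no subsequence of $(Z_n-\langle Z_n\rangle)/\sigma_n$ converges in law to a constant. Let $u_n\ge1/\sigma_n$ and $\rho_n=(u_n\sigma_n)^{-1/2}$. Suppose that

$$
\rho_n^{-1}\langle e^{iu_nxZ_n}\rangle\to\Phi(x)
$$

uniformly on $[1,2]$, with $\Phi$ nowhere zero. If $\liminf d_{\rm cl}(Z_n)/\rho_n=0$, then $(\ln\Phi)''$ extends to an analytic function on $\mathrm{Re}\,x>0$ that is bounded on $[1,\infty)$.

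*Proof.* Constants in this proof may depend on the sequence. Pass to a subsequence with classical $Q_n$ such that $d(Z_n,Q_n)=o(\rho_n)$. The nondegeneracy assumption and Chebyshev's inequality show that $\sigma_{Q_n}/\sigma_n$ is bounded below. Put $\Phi_n(x)=\rho_n^{-1}\langle e^{iu_nxQ_n}\rangle$. By Eq. (5), $|\Phi_n|\le Ce^{-\ell_n(u_n)/3}$ on $[1,2]$.

Let $\xi$ be smooth and compactly supported in $(1,2)$. Its Fourier transform has finite total variation, so the bound on $d(Z_n,Q_n)$ implies $\int\xi\Phi_n\to\int\xi\Phi$. Since $\Phi\neq0$, the sequence $\ell_n(u_n)$ is bounded.

By Eq. (4),

$$
(\ln\Phi_n)''(x)=-u_n^2\sum_j\left[\frac{\mu_j^2/2}{(1-iu_nx\mu_j)^2}+\frac{b_j^2}{(1-iu_nx\mu_j)^3}\right]. \tag{32}
$$

For $x$ in a compact subset of $\mathrm{Re}\,x>0$, there is $a>0$ such that $|1-ixy|^2\ge a(1+y^2)$ for all real $y$. For real $x\ge1$ we can take $a=1$. The functions (32) are thus locally bounded in the half-plane, and bounded by $\ell_n(u_n)$ on $[1,\infty)$. By Montel's theorem, a subsequence converges to an analytic function bounded on $[1,\infty)$.

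It remains to identify this limit. The numbers $\Phi_n(1)$ are bounded, and Eq. (4) gives $|\mathrm{Re}(\ln\Phi_n)'(1)|\le\ell_n(u_n)$. If $\mathrm{Im}(\ln\Phi_n)'(1)$ were unbounded, the Riemann–Lebesgue lemma would force $\int\xi\Phi=0$ for every $\xi$. Hence a further subsequence of $\Phi_n$ converges on $[1,2]$ together with two derivatives, and its limit must be $\Phi$. ∎

### B. The Airy phase

*Proof of Theorem 3.* The ratio $\Theta/\sigma^3$ is bounded by Eq. (27). Take $E=\Omega$ and $u=x/\sigma$, with $0<x\le X$. Then $\ell\le X^2$ and $\varepsilon=O_X(\Omega/\sigma)$. Equations (27) and (28) give $|c_u-uc|\le Cu^3\Omega\sigma^2\le CX^2\varepsilon$. So Eq. (25) holds with a constant depending on $X$. Equation (15) now follows from Eqs. (8), (9), (20), (23) and (24). Negative $x$ follow by complex conjugation.

If $\Theta/\sigma^3\to0$, Theorem 1 gives $d_{\rm cl}(W)\to0$. Conversely, suppose that $\Theta/\sigma^3\to\kappa>0$ along a subsequence. By Eqs. (5) and (15), no limit law of $(W-\langle W\rangle)/\sigma$ is constant.

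Since $\ell(1/\sigma)\le1$, the argument after Eq. (32) applies to $\psi_Q(x/\sigma)$. The value and first derivative of this function at $x=1$ are bounded, because $|\psi_Q''|\le\sigma^2$ on the real axis. Along a further subsequence it therefore converges to an analytic function $\psi_\infty$ on $\mathrm{Re}\,x>0$, with $\psi_\infty''$ bounded on $[1,\infty)$.

Apply Lemma 3 to $W-\langle W\rangle$, with $u_n=1/\sigma$. By Eq. (15), $(\ln\Phi)''=\psi_\infty''+i\kappa x/2$, which is unbounded on $[1,\infty)$. Hence $d_{\rm cl}(W)$ does not tend to zero. ∎

Multiplying a characteristic function by $e^{i\Theta u^3/12}$ amounts to convolving the distribution with the Airy kernel $w_0^{-1}\mathrm{Ai}(-w/w_0)$, where $w_0=(\Theta/4)^{1/3}$. However many modes take part, this single kernel accounts for the whole limiting departure from classical statistics.

### C. Two processes that attain the bounds

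*Proof of Theorem 4(i).* Quench one oscillator suddenly from $\frac12(p^2+x^2)$ to $\frac12(p^2+4x^2)$, and let $\beta=1/T\to0$. Here $\Omega=2$, $\Theta=0$ and $\sigma\sim3T/\sqrt2$. The exact characteristic function [5] is given by

$$
G(u)^{-2}=\frac{\cos2u\,\cosh(\beta+iu)-\frac{5i}4\sin2u\,\sinh(\beta+iu)-1}{\cosh\beta-1}.
$$

Setting $u=\beta x$ shows that $W/T$ converges in law to $\frac32g^2$, which is not constant.

The numerator equals $-\frac{3i}2\beta u-\frac38u^4+O(\beta^2+\beta u^3+u^6)$. For $u=\beta^{1/3}x$ with $x\in[1,2]$, we therefore have

$$
G(u)^{-2}=-3ix\,\beta^{-2/3}\left(1-\frac{ix^3}4\right)+O(1). \tag{33}
$$

Apply Lemma 3 with $u_n=\beta^{1/3}$, along a subsequence on which the sign of the square root is fixed. Then $\rho_n$ is of order $\beta^{1/3}$, and $\Phi\propto[x(1-ix^3/4)]^{-1/2}$. The function $(\ln\Phi)''$ has a pole at $x=4^{1/3}e^{-i\pi/6}$, which lies in the right half-plane. Hence $\liminf d_{\rm cl}(W)/\beta^{1/3}>0$. ∎

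*Proof of Theorem 4(ii).* Take one oscillator of frequency $\Omega$ at $T=0$, with $H_\tau=H_0$. Let $U$ be a squeezing followed by a displacement, chosen so that

$$
B=\mathrm{diag}(2,\Omega^2/2),\qquad f=(0,b).
$$

Set $\Omega=b^2$ and let $b\downarrow0$. Then $\Theta=b^2$ and $\sigma^2\to1/2$. The two terms of Eq. (13) are of order $b^{2/3}$ and $b^{1/3}$, respectively.

Put $\bar u=(2/\Omega)\tan(u\Omega/2)$. After a constant shift of $W$, Eq. (9) reads

$$
G(u)=\frac{\sec(u\Omega/2)}{(1-i\bar u)^{1/2}(1-i\bar u\Omega^2/4)^{1/2}}\exp\left[-\frac{\bar u^2b^2}{4-i\bar u\Omega^2}+i\theta(u)\right].
$$

At fixed $u$ this tends to $(1-iu)^{-1/2}$, so the limit law is not constant. For $u=b^{-2/3}x$ with $x\in[1,2]$,

$$
b^{-1/3}G(u)\to(-ix)^{-1/2}e^{ix^3/12}.
$$

The second logarithmic derivative of the limit is $1/(2x^2)+ix/2$, which is unbounded on $[1,\infty)$. Lemma 3 gives $\liminf d_{\rm cl}(W)/b^{1/3}>0$. ∎

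### D. Paraxial light modes

In the optical analogy of Refs. [3,4], the classical dynamics is ray optics. The interferometer proposed there measures $G(u)$, with $u$ set by the angle $\omega u$ of a fractional Fourier transform. Theorem 2 thus bounds the error of a ray-optics prediction for any system of thin lenses, prisms and square-law media.

The first process above corresponds to an abrupt junction between two square-law media. Its ray-optics signal is $G_{\rm cl}(u)=(1-3iuT)^{-1/2}$. By Eq. (33),

$$
\left|\frac{G}{G_{\rm cl}}\right|\to\left(1+\frac{x^6}{16}\right)^{-1/4},\qquad x=\omega u\left(\frac T\omega\right)^{1/3}.
$$

The fringe contrast therefore departs from ray optics at angles of order $(\omega/T)^{1/3}$, well before the angles of order one that resolve individual levels.

## V. Conclusion and perspectives

We have bounded the distance between quantum and classical work distributions for all quadratic protocols, with optimal exponents and no dependence on the number of modes. When the work spreads over many quanta, its distribution becomes classical exactly when $\Theta/\sigma^3$ tends to zero. Squeezing alone cannot preserve a quantum signature in the cumulative probabilities, and neither can displacement alone. Their combination can.

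The results also cover an oscillator coupled at any strength to a finite harmonic bath, provided that the composite system starts in equilibrium and $\Omega$ bounds its normal frequencies. We have not computed the absolute constants, and the bounds are uninformative when $\sigma$ is comparable to $\Omega$. It remains open whether $\Omega$ can be replaced by an average over the modes that actually exchange energy, and whether the exponent $1/3$ persists for anharmonic potentials.
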